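\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\tdn}{{\bb T_n^d}}
\newcommand{\td}{{\bb T^d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\be}{\overline{\eta}}
\DeclareMathOperator{\Bern}{Bern}

\title[A short proof of non-equilibrium fluctuations]{A short proof of non-equilibrium fluctuations for the weakly asymmetric exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

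\begin{abstract}
We give a short proof of two theorems of Jara and Menezes on the weakly asymmetric exclusion process. The first bounds, in any dimension, the relative entropy with respect to the product measures given by the hydrodynamic profile. The second identifies the Gaussian limit of the non-equilibrium density fluctuations in dimension $d\le 3$. We derive the entropy bound from the chain rule for entropy and a single flow of macroscopic length. The central limit theorem then follows by differentiating a characteristic function. The proof needs no mesoscopic blocks, exponential moments, logarithmic Sobolev inequalities or tightness arguments.
\end{abstract}

\maketitle

\section{Introduction}

On large scales, the density of a conservative interacting particle system follows a partial differential equation. This law of large numbers, the \emph{hydrodynamic limit}, can be proved for many models by the entropy method of \cite{GPV} or by the relative entropy method of \cite{Yau}; see \cite{KL}. The corresponding central limit theorem is harder, because the drift of the fluctuation field contains nonlinear local functions that have to be controlled on a much finer scale. The assertion that their time integrals may be linearized is the \emph{Boltzmann--Gibbs principle}, established for stationary systems by Brox and Rost \cite{BR}.

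Out of equilibrium, the first results relied on correlation estimates for special models, as in \cite{DPS} and \cite{DG}, or were restricted to one dimension, as in \cite{CY}. Jara and Menezes \cite{JM} treated a spatially inhomogeneous, weakly asymmetric exclusion process (WASEP) on a torus of side $n$, whose invariant measures are not known. They showed that the entropy relative to local equilibrium stays of order $1$, $\log n$ or $n^{d-2}$, according as $d=1$, $d=2$ or $d\ge3$. They deduced that for $d\le3$ the density fluctuations converge to the solution of a linear stochastic heat equation.

The proof in \cite{JM} replaces occupation variables by averages over blocks, in two successive rounds. The resulting terms are estimated by concentration inequalities for dependent variables, including a Hanson--Wright inequality. The Boltzmann--Gibbs principle is then obtained from a Feynman--Kac bound, and the limit is identified by a martingale central limit theorem. A lighter form of this scheme, for a reaction-diffusion model with a constant profile, appears in \cite{JM2}; see also \cite{GJMM}. Recently Landim and Sethuraman \cite{LS} proved non-equilibrium fluctuations for symmetric gradient exclusion processes with speed change in $d\le 3$, by a multiscale argument based on a logarithmic Sobolev inequality and the equivalence of ensembles.

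In this article we prove the entropy bound and the fluctuation theorem of \cite{JM} by a direct argument, which rests on two observations.

The first is to reveal the occupation variables one at a time, \emph{under the law of the process}. Each centered variable splits into a conditional mean and a martingale difference. The squares of the conditional means add up to at most a multiple of the entropy, and the martingale differences are orthogonal. This second moment computation replaces all the concentration inequalities. It also allows us to use a flow of length comparable to $n$ in every dimension, and it absorbs the cubic term that requires a second round of averaging in \cite{JM}.

The second is that, to compute a characteristic function, one does not need to show that the time integral of the nonlinear term is small. It suffices to bound, at each fixed time, the correlation of this term with the exponential of the field. That exponential is bounded and has a small gradient, so it can be absorbed into the density of the process. The estimate that gives the entropy bound therefore gives the central limit theorem as well.

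Several ingredients are borrowed. From \cite{JM} we take the variables $\omega_x$, the computations with the generator, the integration by parts formula, and the idea of displacing one factor of a product along a flow contained in an orthant. The combination of the chain rule with Pinsker's inequality is Marton's \cite{Mar}, and the decomposition into drift and martingale is a discrete analogue of F\"ollmer's \cite{Fol}. The flow comes from P\'olya's urn, as in Levin and Peres \cite{LP}. The time integral of the Dirichlet form is kept along with the entropy, as in \cite{GPV} and \cite{LS}. Testing the generator on exponentials of the field is a classical device, in the spirit of \cite{HS}. Quantitative central limit theorems were obtained by comparison of generators in \cite{GK}, for the symmetric exclusion process, and from entropy bounds in \cite{WZ}, for mean-field systems. What we add are the two observations above and the proof they lead to.

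The article is organized as follows. Section \ref{s2} contains the model and the statements. In Section \ref{s3} we prove the main lemma, and in Section \ref{s4} the entropy bound. In Section \ref{s5} we insert a weight in the main lemma, and in Section \ref{s6} we prove the fluctuation theorem. Section \ref{s7} contains some comments. Yau's inequality and the Taylor expansions are carried out in Appendices \ref{sA} and \ref{sB}. No result of \cite{JM} is assumed, and the only non-elementary input is the classical Proposition \ref{pde}.

\subsection*{About notations}
The letter $C$ denotes a finite constant that may change from line to line. It never depends on $n$ or on the law of the process, and the same holds for the constants implicit in $O(\cdot)$. In a formula involving an edge $e$, the letters $x$ and $y$ always denote its initial and final vertices.

\section{Definitions and results}
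\label{s2}

\subsection{The weakly asymmetric exclusion process}
Let $\td=\bb R^d/\bb Z^d$, $\tdn=\bb Z^d/n\bb Z^d$ and $\Omega_n=\{0,1\}^\tdn$. Let $\mc B$ be the canonical basis of $\bb R^d$. An \emph{edge} of $\tdn$ or of $\bb Z^d$ is a pair $e=(x,y)$ with $y=x+b$, $b\in\mc B$. We write $\eta^e$ for the configuration $\eta$ with $\eta_x$ and $\eta_y$ exchanged, and $\nabla_eh(\eta)=h(\eta^e)-h(\eta)$.

Fix a smooth vector field $F:\td\to\bb R^d$. For $e=(x,x+b)$ set
\[
F_e=F\big(\tfrac xn+\tfrac b{2n}\big)\cdot b,\qquad r_e^\pm=n^2\max\big\{\tfrac12,\,1\pm\tfrac1nF_e\big\}.
\]
The WASEP is the Markov chain $\{\eta^n(t);t\ge0\}$ on $\Omega_n$ with generator
\[
L_nh=\sum_ec_e\nabla_eh,\qquad c_e(\eta)=r_e^+\eta_x(1-\eta_y)+r_e^-\eta_y(1-\eta_x).
\]
Its initial law is arbitrary. We denote its law by $\bb P_n$, the expectation by $\bb E_n$ and the natural filtration by $\{\mc F^n_t\}$. Unless stated otherwise, $n\ge n_0:=\max\{6,2\|F\|_\infty\}$, so that $r_e^\pm=n^2\pm nF_e$.

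\subsection{Hydrodynamic limit and relative entropy}
As in \cite{JM}, fix a smooth profile $u_0:\td\to(0,1)$ and an arbitrary time horizon $T>0$. The hydrodynamic equation is
\begin{equation}
\label{hydro}
\partial_tu=\Delta u-2\nabla\cdot\big(u(1-u)F\big),\qquad u(0,\cdot)=u_0.
\end{equation}
The adjoint of its linearization is $\bb L_t=\Delta+2(1-2u_t)F\cdot\nabla$, where $u_t=u(t,\cdot)$. The following facts are classical; see \cite[Chapters IV and V]{LSU}.

\begin{proposition}
\label{pde}
Equation \eqref{hydro} has a unique solution $u\in\mc C^\infty([0,T]\times\td)$, and there is $\eps>0$ such that $\eps\le u\le1-\eps$. For $t\le T$ and $\varphi\in\mc C^\infty(\td)$, the backward problem $(\partial_s+\bb L_s)v_s=0$, $v_t=\varphi$, has a unique solution $v_s=P_{s,t}\varphi$, which is smooth on $[0,t]\times\td$.
\end{proposition}

The bounds on $u$ come from the maximum principle, since $u$ and $1-u$ both solve homogeneous linear parabolic equations.

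For a measure $\mu$ on $\Omega_n$ and a probability density $f$ with respect to $\mu$, let
\[
H(f)=\int f\log f\,d\mu,\qquad \mc D(f)=\sum_e\int\big(\nabla_e\sqrt f\,\big)^2d\mu .
\]
Write $u_z(t)=u(t,z/n)$ for $z\in\tdn$, and let $\mu_t=\bigotimes_z\Bern(u_z(t))$. Let $f_t$ be the density of the law of $\eta^n(t)$ with respect to $\mu_t$, and let $H_n(t)$ and $\mc D_n(t)$ be the two quantities above for $\mu=\mu_t$, $f=f_t$. Finally, set
\[
R_n=n^{d-2}g_d(n),\qquad
g_d(n)=\begin{cases}n&d=1,\\ \log n&d=2,\\ 1&d\ge3.\end{cases}
\]
For $n\ge n_0$ we have $R_n\ge\max\{1,n^{d-2}\}$. The first result contains \cite[Theorem 2.2]{JM}.

\begin{theorem}
\label{tent}
In any dimension there is $C=C(d,F,u_0,T)$ such that, for $n\ge2$ and $0<t\le T$,
\begin{equation}
\label{ent1}
H_n'(t)+\tfrac14n^2\mc D_n(t)\le C\big(H_n(t)+R_n\big).
\end{equation}
Moreover, for $0\le s\le t\le T$,
\begin{equation}
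\label{ent2}
H_n(t)+\int_s^tn^2\mc D_n(\tau)\,d\tau\le C\big(H_n(s)+R_n\big).
\end{equation}
The bound \eqref{ent2} also holds for a process started at time $s$ from an arbitrary law.
\end{theorem}

\begin{remark}
The proof of \eqref{ent1} is local in time. The constant depends only on $d$, $F$, a lower bound for $u_t(1-u_t)$ and an upper bound for $\|u_t\|_{\mc C^4}$. The proof in \cite{JM} uses the same quantities.
\end{remark}

We also get the rate of convergence in the hydrodynamic limit, which \cite[Corollary 2.3]{JM} gives in $L^p$ for $p<2$.

\begin{corollary}
\label{chydro}
There is $C$ such that for any $t\le T$ and any $\varphi\in\mc C(\td)$,
\[
\bb E_n\Big[\Big(\frac1{n^d}\sum_{z\in\tdn}\big(\eta^n_z(t)-u_z(t)\big)\varphi\big(\tfrac zn\big)\Big)^2\Big]\le C\|\varphi\|_\infty^2\,\frac{H_n(0)+R_n}{n^d}.
\]
\end{corollary}

\subsection{Density fluctuations}
For real $\varphi\in\mc C^\infty(\td)$, the fluctuation field is
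\[
X_t^n(\varphi)=\frac1{n^{d/2}}\sum_{z\in\tdn}\big(\eta_z^n(t)-u_z(t)\big)\varphi\big(\tfrac zn\big).
\]
Let $X_0$ be a random distribution on $\td$, and let $\{\mc W^b;b\in\mc B\}$ be cylindrical Wiener processes in $L^2(\td)$, independent of each other and of $X_0$. The solution of
\begin{equation}
\label{she}
\partial_tX_t=\nabla\cdot\Big(\nabla X_t-2X_t(1-2u_t)F+\sqrt{2u_t(1-u_t)}\,\dot{\mc W}_t\Big)
\end{equation}
with initial condition $X_0$ is the process
\[
X_t(\varphi)=X_0(P_{0,t}\varphi)+\sum_{b\in\mc B}\int_0^td\mc W^b_\tau\Big(\sqrt{2u_\tau(1-u_\tau)}\,\partial_bP_{\tau,t}\varphi\Big).
\]
Since $P_{\tau,s}P_{s,t}=P_{\tau,t}$, the difference $X_t(\varphi)-X_s(P_{s,t}\varphi)$ is the stochastic integral over $[s,t]$. It is therefore independent of the process up to time $s$, and it is a centered Gaussian variable of variance
\begin{equation}
\label{sigma}
\sigma^2_{s,t}(\varphi)=\int_s^t\gamma_\tau\,d\tau,\qquad\gamma_\tau=\int_\td2u_\tau(1-u_\tau)\,|\nabla P_{\tau,t}\varphi|^2 .
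\end{equation}

\begin{theorem}
\label{tclt}
Let $d\le3$. Assume that $H_n(0)=o(n^{d/2})$ and that $X_0^n(\varphi)\to X_0(\varphi)$ in law for every $\varphi\in\mc C^\infty(\td)$. Then the finite-dimensional laws of $X^n$ converge to those of the solution of \eqref{she}. That is, for any $t_1,\dots,t_k\ge0$ and any $\varphi_1,\dots,\varphi_k\in\mc C^\infty(\td)$,
\[
\big(X^n_{t_1}(\varphi_1),\dots,X^n_{t_k}(\varphi_k)\big)\longrightarrow\big(X_{t_1}(\varphi_1),\dots,X_{t_k}(\varphi_k)\big)\quad\text{in law.}
\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.4]{JM}, which has the same conclusion and assumes that $H_n(0)\le CR_n$ and that $X_0^n\to X_0$ in law in a Sobolev space. Indeed, $R_n=o(n^{d/2})$ for $d\le3$. The condition $H_n(0)=o(n^{d/2})$ already appears in \cite[Theorem 5.1]{JM} and in \cite{LS}.
\end{remark}

\section{The main lemma}
\label{s3}

There is no dynamics in this section. Let $u:\tdn\to[\eps,1-\eps]$ satisfy $n|u_y-u_x|\le\kappa$ on every edge, and set
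\[
\mu=\bigotimes_{z\in\tdn}\Bern(u_z),\qquad\omega_z=\frac{\eta_z-u_z}{u_z(1-u_z)}.
\]
Note that $|\omega_z|\le1/\eps$. Let $f$ be a density with respect to $\mu$, and write $\av h_f=\int hf\,d\mu$. Constants depend only on $d$, $\eps$ and $\kappa$. The following estimate is the form of \cite[Lemma 3.1]{JM} that we need.

\begin{lemma}[Main lemma]
\label{main}
For any $\delta\in(0,1]$,
\[
\sum_e\big|\av{\omega_x\omega_y}_f\big|\le\delta n^2\mc D(f)+\frac C\delta\big(H(f)+R_n\big).
\]
\end{lemma}

The proof uses three short lemmas.

\subsection{Revealing the sites in order}
Identify $\tdn$ with $\{0,\dots,n-1\}^d$ and let $\prec$ be the lexicographic order. Let $m_z$ be the conditional expectation of $\omega_z$ given $\{\eta_v;v\prec z\}$, under the measure $f\,d\mu$. For a matrix $A$, let $\|A\|$ be its Euclidean operator norm and $\|A\|_{\rm HS}^2$ the sum of the squares of its entries.

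\begin{lemma}
\label{doob}
We have $\sum_z\av{m_z^2}_f\le CH(f)$. Moreover, for any real matrix $A$ with columns indexed by $\tdn$,
\begin{equation}
\label{quad}
\big\langle|A\omega|^2\big\rangle_f\le C\big(\|A\|^2H(f)+\|A\|_{\rm HS}^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $p_z$ be the conditional probability that $\eta_z=1$ given $\{\eta_v;v\prec z\}$, under $f\,d\mu$. Where $f>0$ we have $f(\eta)\mu(\eta)=\prod_zp_z^{\eta_z}(1-p_z)^{1-\eta_z}$, so that
\[
H(f)=\sum_z\Big\langle p_z\log\frac{p_z}{u_z}+(1-p_z)\log\frac{1-p_z}{1-u_z}\Big\rangle_f\ge2\sum_z\big\langle(p_z-u_z)^2\big\rangle_f
\]
by Pinsker's inequality. Since $m_z=(p_z-u_z)/(u_z(1-u_z))$, the first claim follows.

The variables $\xi_z=\omega_z-m_z$ are martingale differences under $f\,d\mu$. Hence they are orthogonal, and $\av{\xi_z^2}_f\le\av{\omega_z^2}_f\le\eps^{-2}$. Therefore
\[
\big\langle|A\omega|^2\big\rangle_f\le2\big\langle|Am|^2\big\rangle_f+2\big\langle|A\xi|^2\big\rangle_f\le2\|A\|^2\sum_z\av{m_z^2}_f+2\eps^{-2}\|A\|_{\rm HS}^2.\qedhere
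\]
\end{proof}

\subsection{The flow}

\begin{lemma}
\label{flow}
Let $1\le\ell\le n$. There are functions $0\le\psi\le\lambda$ on the edges of $\bb Z^d$, vanishing on edges not contained in $\{0,\dots,\ell\}^d$, such that
\[
\sum_e\lambda(e)=\ell,\qquad\sum_e\lambda(e)^2\le Cg_d(n),
\]
and such that for any $a:\bb Z^d\to\bb R$,
\begin{equation}
\label{div}
a_0=\sum_e\Big\{\frac{\lambda(e)}\ell\,a_y-\psi(e)(a_y-a_x)\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $S_k$ be the set of points of $\bb Z^d$ with non-negative coordinates adding up to $k$. Consider P\'olya's urn: $Z_0=0$ and, given $Z_k=z$, we set $Z_{k+1}=z+b$ with probability $(z\cdot b+1)/(k+d)$. Then $Z_k$ is uniform on $S_k$. Indeed, if this holds for $k$, then each $z\in S_{k+1}$ has probability
\[
\sum_{b\in\mc B}\frac1{|S_k|}\,\frac{z\cdot b}{k+d}=\frac{k+1}{(k+d)|S_k|},
\]
which does not depend on $z$.

For $x\in S_k$ with $k<\ell$, let $\lambda(e)=P(Z_k=x,Z_{k+1}=y)$ and $\psi(e)=(1-k/\ell)\lambda(e)$. Set $\lambda=\psi=0$ on all other edges. On the edges leaving $S_k$, the values of $\lambda$ add up to $1$ and are at most $1/|S_k|$. Hence $\sum_e\lambda(e)=\ell$ and
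\[
\sum_e\lambda(e)^2\le\sum_{k<\ell}\binom{k+d-1}{d-1}^{-1}\le C\sum_{k<n}(k+1)^{1-d}\le Cg_d(n).
\]
Finally, \eqref{div} is the expectation of the telescoping identity
\[
a_0=\sum_{k<\ell}\Big\{\Big(1-\frac k\ell\Big)a_{Z_k}-\Big(1-\frac{k+1}\ell\Big)a_{Z_{k+1}}\Big\}.\qedhere
\]
\end{proof}

\subsection{Integration by parts}
Given an edge $e$, let $f_e^{01}(\eta)$ be the value of $f$ after setting $(\eta_x,\eta_y)=(0,1)$, and define $f_e^{10}$ likewise. Let
\begin{equation}
\label{theta}
\theta_e=\omega_y-\omega_x+(u_y-u_x)\,\omega_x\omega_y .
\end{equation}

\begin{lemma}
\label{ibp}
If $h:\Omega_n\to\bb R$ does not depend on $\eta_x$ and $\eta_y$, then
\[
\av{h\theta_e}_f=\int h\big(f_e^{01}-f_e^{10}\big)d\mu\qquad\text{and}\qquad
\av{h\theta_e}_f^2\le C\av{h^2}_f\int\big(\nabla_e\sqrt f\,\big)^2d\mu .
\]
\end{lemma}

\begin{proof}
From $\eta_z/u_z=1+(1-u_z)\omega_z$ and $(1-\eta_z)/(1-u_z)=1-u_z\omega_z$ we get
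\[
\theta_e=\frac{(1-\eta_x)\eta_y}{(1-u_x)u_y}-\frac{\eta_x(1-\eta_y)}{u_x(1-u_y)},
\]
which gives the identity. By the Cauchy--Schwarz inequality,
\[
\av{h\theta_e}_f^2\le2\int h^2\big(f_e^{01}+f_e^{10}\big)d\mu\int\Big(\sqrt{f_e^{01}}-\sqrt{f_e^{10}}\Big)^2d\mu .
\]
Under $\mu$, each value of $(\eta_x,\eta_y)$ has probability at least $\eps^2$. So the first integral is at most $\eps^{-2}\av{h^2}_f$ and the second is at most $\eps^{-2}\int(\nabla_e\sqrt f)^2d\mu$.
\end{proof}

\subsection{Proof of Lemma \ref{main}}
The torus is covered by $2^d$ translates of $Q=\{0,\dots,\lceil n/2\rceil-1\}^d$, and the hypotheses are invariant under translations. It is thus enough to show, for fixed $b\in\mc B$ and arbitrary signs $G_v=\pm1$, that $V=\sum_{v\in Q}G_v\omega_v\omega_{v+b}$ satisfies
\begin{equation}
\label{goal}
\av V_f\le C\big(B+n\sqrt{B\,\mc D(f)}\,\big),\qquad\text{where }B=H(f)+R_n .
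\end{equation}
The lemma then follows from Young's inequality.

Take $\ell=\lfloor n/2\rfloor-1\ge n/4$ in Lemma \ref{flow}. For $v\in Q$, let $\lambda_v$ and $\psi_v$ be the translates of $\lambda$ and $\psi$ by $v+b$. The cube $v+b+\{0,\dots,\ell\}^d$ lies inside $\{0,\dots,n-1\}^d$, so nothing wraps around the torus, and
\begin{equation}
\label{order}
\lambda_v(e)\ne0\quad\Longrightarrow\quad v\prec x\prec y .
\end{equation}
Expanding each $\omega_{v+b}$ by \eqref{div}, we obtain
\[
V=\sum_e\big\{a_e\omega_y-nh_e(\omega_y-\omega_x)\big\},
\]
where
\[
a_e=\frac1\ell\sum_{v\in Q}\lambda_v(e)G_v\omega_v,\qquad h_e=\frac1n\sum_{v\in Q}\psi_v(e)G_v\omega_v .
\]
The vectors $(a_e)$ and $(h_e)$ are both of the form $A\omega$ with $|A(e,v)|\le\lambda_v(e)/\ell$. In such a matrix, the absolute values in each row and in each column add up to at most $1$, so $\|A\|\le1$ by Schur's test. Also $\|A\|_{\rm HS}^2\le n^d\ell^{-2}\sum_e\lambda(e)^2\le CR_n$. By \eqref{quad},
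\begin{equation}
\label{ah}
\sum_e\av{a_e^2+h_e^2}_f\le CB .
\end{equation}

Now use \eqref{theta} to write
\[
V=\sum_eq_e\omega_y-n\sum_eh_e\theta_e,\qquad q_e=a_e+n(u_y-u_x)h_e\omega_x .
\]
By \eqref{order}, $q_e$ depends only on sites preceding $y$, so $\av{q_e\omega_y}_f=\av{q_em_y}_f$. Furthermore $|q_e|\le|a_e|+\kappa\eps^{-1}|h_e|$, and each site is the final vertex of $d$ edges. Hence, by \eqref{ah} and Lemma \ref{doob},
\[
\sum_e\av{q_e\omega_y}_f\le\Big(\sum_e\av{q_e^2}_f\Big)^{1/2}\Big(d\sum_z\av{m_z^2}_f\Big)^{1/2}\le CB .
\]
Again by \eqref{order}, $h_e$ does not depend on $\eta_x$ and $\eta_y$. Lemma \ref{ibp}, the Cauchy--Schwarz inequality and \eqref{ah} give
\[
\sum_e\big|\av{h_e\theta_e}_f\big|\le C\sqrt{B\,\mc D(f)} .
\]
The last two estimates prove \eqref{goal}.\qed

\section{The entropy inequality}
\label{s4}

By Proposition \ref{pde}, the profiles $u_z=u_z(t)$ satisfy the hypotheses of Section \ref{s3}, with $\eps$ and $\kappa$ independent of $n$ and $t\le T$. From now on $\omega_z$ and $\theta_e$ refer to the profile at the current time, and $\av h_t=\int hf_t\,d\mu_t$. We denote the mean current across $e$ under $\mu_t$, and the error in the discretization of \eqref{hydro}, by
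\begin{equation}
\label{current}
J_e=r_e^+u_x(1-u_y)-r_e^-u_y(1-u_x),\qquad\rho_z=\sum_{b\in\mc B}\big(J_{(z-b,z)}-J_{(z,z+b)}\big)-\partial_tu_z .
\end{equation}
Taylor's formula gives $|J_e|\le Cn$ and $|\rho_z|\le Cn^{-2}$; see Lemma \ref{lB1}.

\subsection{Proof of Theorem \ref{tent}}
Yau's inequality, Lemma \ref{lA}, reads
\begin{equation}
\label{yau}
H_n'(t)\le-\tfrac12n^2\mc D_n(t)+\int L_nf_t\,d\mu_t-\sum_z\av{\omega_z}_t\,\partial_tu_z .
\end{equation}
For the finitely many $n$ with $2\le n<n_0$, the last two terms are bounded by a constant, and \eqref{ent1} follows. Let $n\ge n_0$. Integrating over $(\eta_x,\eta_y)$ and using Lemma \ref{ibp} with $h=1$, we find
\[
\int L_nf_t\,d\mu_t=\sum_eJ_e\int\big((f_t)_e^{01}-(f_t)_e^{10}\big)d\mu_t=\sum_eJ_e\av{\theta_e}_t .
\]
We insert \eqref{theta} and sum by parts, obtaining
\[
H_n'(t)\le-\tfrac12n^2\mc D_n(t)+\sum_z\rho_z\av{\omega_z}_t+\sum_eJ_e(u_y-u_x)\av{\omega_x\omega_y}_t .
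\]
The first sum is at most $Cn^{d-2}\le CR_n$. The coefficients $J_e(u_y-u_x)$ are bounded, so by Lemma \ref{main}, with $\delta$ small, the second sum is at most $\frac14n^2\mc D_n(t)+C(H_n(t)+R_n)$. This proves \eqref{ent1}.

Gronwall's inequality now bounds $H_n(t)$ by $C(H_n(s)+R_n)$, and integrating \eqref{ent1} bounds the integral in \eqref{ent2}. The argument involves only the evolution after time $s$, so it applies to a process started at time $s$.\qed

\subsection{Proof of Corollary \ref{chydro}}
For a matrix with a single row $(\alpha_z)$, estimate \eqref{quad} becomes
\begin{equation}
\label{linear}
\Big\langle\Big(\sum_z\alpha_z\omega_z\Big)^2\Big\rangle_t\le C\big(H_n(t)+1\big)\sum_z\alpha_z^2 .
\end{equation}
Take $\alpha_z=n^{-d}u_z(1-u_z)\varphi(z/n)$ and use \eqref{ent2}.\qed

\section{A static Boltzmann--Gibbs principle}
\label{s5}

We return to the setting of Section \ref{s3} and show that the main lemma tolerates a weight with small gradient. We use two elementary facts. First, if $w$ is complex-valued and $|w|\le1$, then
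\begin{equation}
\label{split}
w=(2+\Re w)+i(2+\Im w)-(1+i)\cdot2
\end{equation}
is a fixed linear combination of three functions with values in $[1,3]$. Second, for two densities $f$ and $\wt f$,
\begin{equation}
\label{tilt}
\wt f\le3f\quad\Longrightarrow\quad H(\wt f\,)\le3H(f)+3 .
\end{equation}
To see this, integrate $\wt f\log\wt f\le\wt f\log3+3f\log^+f$ and use $f\log^+f\le f\log f+\frac12$.

\begin{lemma}
\label{weight}
Let $w:\Omega_n\to\bb C$ satisfy $|w|\le1$ and $n^2\sum_e|\nabla_ew|^2\le K$ pointwise. Then
\[
\sum_e\big|\av{w\,\omega_x\omega_y}_f\big|\le C\big(n^2\mc D(f)+H(f)+R_n+K\big).
\]
\end{lemma}

\begin{proof}
By \eqref{split}, we may assume instead that $w$ takes values in $[1,3]$, with the same bound on its gradient. Then $\wt f=wf/\av w_f$ is a density and $\wt f\le3f$, so \eqref{tilt} applies. Since
\[
\big|\nabla_e\sqrt{wf}\,\big|\le\sqrt3\,\big|\nabla_e\sqrt f\,\big|+\sqrt f\,|\nabla_ew|,
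\]
we also have $n^2\mc D(\wt f\,)\le6n^2\mc D(f)+2K$. Now $\av{w\,\omega_x\omega_y}_f=\av w_f\av{\omega_x\omega_y}_{\wt f}$, and it remains to apply Lemma \ref{main} to $\wt f$ with $\delta=1$.
\end{proof}

\section{Proof of Theorem \ref{tclt}}
\label{s6}

\subsection{The characteristic function}
Fix $0\le s\le t\le T$ and $\varphi\in\mc C^\infty(\td)$; constants may now depend on $t$ and $\varphi$. Let
\[
\Xi_n=\exp\big\{iX_t^n(\varphi)\big\}-\exp\big\{iX_s^n(P_{s,t}\varphi)-\tfrac12\sigma^2_{s,t}(\varphi)\big\}.
\]

\begin{lemma}
\label{step}
In any dimension, for any complex $\mc F^n_s$-measurable $W$ with $|W|\le1$,
\[
\big|\bb E_n[W\,\Xi_n]\big|\le Cn^{-d/2}\big(H_n(0)+R_n\big).
\]
\end{lemma}

\begin{proof}
We first show that, whatever the law of $\eta^n(s)$,
\begin{equation}
\label{noW}
\big|\bb E_n[\Xi_n]\big|\le Cn^{-d/2}\big(H_n(s)+R_n\big).
\end{equation}
For $\tau\le t$, define functions on $\Omega_n$ by
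\begin{equation}
\label{Y}
Y_\tau(\eta)=\frac1{n^{d/2}}\sum_z\big(\eta_z-u_z(\tau)\big)P_{\tau,t}\varphi\big(\tfrac zn\big),\qquad\Psi_\tau=\exp\big\{iY_\tau-\tfrac12\sigma_{\tau,t}^2(\varphi)\big\}.
\end{equation}
Then $\Xi_n=\Psi_t(\eta^n(t))-\Psi_s(\eta^n(s))$, and by the forward equation
\begin{equation}
\label{dynkin}
\bb E_n[\Xi_n]=\int_s^t\big\langle(\partial_\tau+L_n)\Psi_\tau\big\rangle_\tau\,d\tau .
\end{equation}
We have $\nabla_e\Psi_\tau=\Psi_\tau(\exp\{i\nabla_eY_\tau\}-1)$ and $|\nabla_eY_\tau|\le Cn^{-1-d/2}$. Expanding the exponential to second order and recalling \eqref{sigma}, we get
\[
(\partial_\tau+L_n)\Psi_\tau=\Psi_\tau\Big\{i(\partial_\tau+L_n)Y_\tau-\frac12\Big(\sum_ec_e(\nabla_eY_\tau)^2-\gamma_\tau\Big)\Big\}+O(n^{-1-d/2}).
\]
The two terms in braces are computed in Lemma \ref{lB2}. Since $n^{d/2-2}$ and $n^{-1}$ are both at most $n^{-d/2}R_n$, the result is
\[
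n^{d/2}(\partial_\tau+L_n)\Psi_\tau=\Psi_\tau\sum_e\beta_e\omega_x\omega_y-\frac{\Psi_\tau}{2n^{d/2}}\sum_z\alpha_z\omega_z+O(R_n),
\]
where the coefficients $\beta_e\in\bb C$ and $\alpha_z\in\bb R$ are deterministic and bounded by $C$.

Now $|\Psi_\tau|\le1$ and $n^2\sum_e|\nabla_e\Psi_\tau|^2\le n^2\sum_e(\nabla_eY_\tau)^2\le C$. So Lemma \ref{weight} with $w=\Psi_\tau$ bounds the expectation of the first term. By \eqref{linear}, the expectation of the second has modulus at most $C(H_n(\tau)+1)^{1/2}$. Altogether,
\[
\big|\big\langle(\partial_\tau+L_n)\Psi_\tau\big\rangle_\tau\big|\le Cn^{-d/2}\big(n^2\mc D_n(\tau)+H_n(\tau)+R_n\big).
\]
Together with \eqref{dynkin} and \eqref{ent2}, this proves \eqref{noW}.

We now insert $W$. By \eqref{split}, we may assume instead that $1\le W\le3$. Consider the probability measure $W\,d\bb P_n/\bb E_n[W]$. By the Markov property, under this measure $\{\eta^n(\tau);\tau\ge s\}$ is still a chain with generator $L_n$. Its law at time $s$ has a density $\wt f\le3f_s$ with respect to $\mu_s$. Applying \eqref{noW} to this chain and using \eqref{tilt}, we find
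\[
\big|\bb E_n[W\,\Xi_n]\big|\le Cn^{-d/2}\big(H_n(s)+R_n\big).
\]
Finally, $H_n(s)\le C(H_n(0)+R_n)$ by \eqref{ent2}.
\end{proof}

\subsection{Convergence of finite-dimensional laws}
Under the hypotheses of Theorem \ref{tclt}, the bound in Lemma \ref{step} tends to $0$. By L\'evy's continuity theorem and the linearity of the fields, it suffices to prove that for any $0=t_0\le t_1\le\dots\le t_k\le T$ and any smooth $\varphi_0,\dots,\varphi_k$,
\begin{equation}
\label{fdd}
\bb E_n\Big[\exp\Big\{i\sum_{j=0}^kX^n_{t_j}(\varphi_j)\Big\}\Big]\longrightarrow\bb E\Big[\exp\Big\{i\sum_{j=0}^kX_{t_j}(\varphi_j)\Big\}\Big].
\end{equation}
We argue by induction on $k$. The case $k=0$ is the hypothesis on $X_0^n$. For $k\ge1$, apply Lemma \ref{step} with $s=t_{k-1}$, $t=t_k$, $\varphi=\varphi_k$ and $W=\exp\{i\sum_{j<k}X^n_{t_j}(\varphi_j)\}$. It shows that the left-hand side of \eqref{fdd} equals
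\[
\exp\big\{-\tfrac12\sigma^2_{s,t}(\varphi_k)\big\}\,\bb E_n\Big[\exp\Big\{i\sum_{j<k}X^n_{t_j}(\varphi_j)+iX^n_{t_{k-1}}(P_{s,t}\varphi_k)\Big\}\Big]+o(1).
\]
By the observation leading to \eqref{sigma}, the right-hand side of \eqref{fdd} is given by the same formula, with $X$ in place of $X^n$ and no error term. The induction hypothesis, with $\varphi_{k-1}$ replaced by $\varphi_{k-1}+P_{s,t}\varphi_k$, gives \eqref{fdd}. Since $T$ is arbitrary, Theorem \ref{tclt} is proved.\qed

\section{Discussion and concluding remarks}
\label{s7}

\subsection{Why no mesoscopic scale appears}
In \cite{JM}, sums of variables with range of dependence $\ell$ are split into sparse subfamilies. This multiplies the entropy by a factor of order $\ell^dg_d(\ell)/n^2$, so $\ell$ must be mesoscopic when $d\ge2$. In \eqref{quad} the entropy is multiplied only by the square of an operator norm, which remains bounded up to $\ell\approx n$. The size of $R_n$ comes entirely from the Hilbert--Schmidt norm. The cubic term $(u_y-u_x)h_e\omega_x\omega_y$, which is caused by the variation of the profile, needs no separate treatment because $h_e\omega_x$ is determined before $\eta_y$ is revealed.

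\subsection{Dimension and topology}
The restriction $d\le3$ enters only in the last step, through $R_n=o(n^{d/2})$. If $H_n(0)\le CR_n$, the error in Lemma \ref{step} is $O(n^{-1/2})$ for $d=1,3$ and $O(n^{-1}\log n)$ for $d=2$. Like \cite[Theorem 2.4]{JM}, Theorem \ref{tclt} concerns finite-dimensional laws. We do not revisit the refinements in path spaces obtained in \cite[Section 7]{JM}.

\appendix

\section{Yau's entropy inequality}
\label{sA}

We include the standard proof of the inequality of \cite{Yau}, in the form used in \cite{JM}.

\begin{lemma}
\label{lA}
For $n\ge2$, the function $H_n$ is continuous on $[0,T]$ and differentiable on $(0,T]$, and \eqref{yau} holds.
\end{lemma}

\begin{proof}
Continuity is clear. The chain is irreducible on each set of configurations with a given number of particles. So on each such set, either $f_t>0$ for all $t>0$ or $f_t=0$ for all $t$, and we may discard the sets of the second kind. Then $H_n$ is differentiable for $t>0$. Since $\partial_t\log\mu_t(\eta)=\sum_z\omega_z\partial_tu_z$, the forward equation gives
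\[
H_n'(t)=\int f_t\,L_n\log f_t\,d\mu_t-\sum_z\av{\omega_z}_t\,\partial_tu_z .
\]
For $p,q>0$ we have $p\log(q/p)\le2\sqrt p(\sqrt q-\sqrt p)=q-p-(\sqrt q-\sqrt p)^2$. Hence
\[
f_t\,L_n\log f_t\le L_nf_t-\sum_ec_e\big(\nabla_e\sqrt{f_t}\,\big)^2 .
\]
To conclude, note that $c_e(\eta)\ge n^2/2$ whenever $\eta^e\ne\eta$.
\end{proof}

\section{Computations with the generator}
\label{sB}

Let $\chi(p,q)=p+q-2pq$ and $\be_z=\eta_z-u_z=u_z(1-u_z)\omega_z$. Then
\begin{equation}
\label{chi}
(\eta_x-\eta_y)^2=\chi(\eta_x,\eta_y)=\chi(u_x,u_y)+(1-2u_y)\be_x+(1-2u_x)\be_y-2\be_x\be_y .
\end{equation}
We use the fact that centered differences are accurate to second order: for smooth $\Theta$,
\begin{equation}
\label{taylor}
\begin{split}
n\big(\Theta(\tfrac1n)-\Theta(-\tfrac1n)\big)&=2\Theta'(0)+O(n^{-2}),\\
n^2\big(\Theta(\tfrac1n)+\Theta(-\tfrac1n)-2\Theta(0)\big)&=\Theta''(0)+O(n^{-2}).
\end{split}
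\end{equation}
Below, $\zeta=z/n$ and $F_b=F\cdot b$.

\begin{lemma}
\label{lB1}
The quantities in \eqref{current} satisfy $|J_e|\le Cn$ and $|\rho_z|\le Cn^{-2}$.
\end{lemma}

\begin{proof}
We have $J_e=n^2(u_x-u_y)+nF_e\chi(u_x,u_y)$, which gives the first bound. Since $\chi$ is symmetric,
\[
J_{(z-b,z)}-J_{(z,z+b)}=n^2(u_{z+b}+u_{z-b}-2u_z)-n\big(\Theta(\tfrac1n)-\Theta(-\tfrac1n)\big),
\]
with $\Theta(h)=F_b(\zeta+hb/2)\,\chi(u(\zeta),u(\zeta+hb))$. Here $2\Theta'(0)=\partial_b(2u(1-u)F_b)(\zeta)$. The second bound follows from \eqref{taylor} and \eqref{hydro}.
\end{proof}

\begin{lemma}
\label{lB2}
Let $Y_\tau$ be given by \eqref{Y}. There are deterministic real coefficients $G_e$, $G_e'$ and $\alpha_z$, bounded by $C$, such that uniformly in $\eta$ and $\tau\le t$,
\begin{align}
(\partial_\tau+L_n)Y_\tau&=\frac1{n^{d/2}}\sum_eG_e\omega_x\omega_y+O(n^{d/2-2}),\label{drift}\\
\sum_ec_e(\nabla_eY_\tau)^2-\gamma_\tau&=\frac1{n^d}\sum_z\alpha_z\omega_z+\frac1{n^d}\sum_eG_e'\omega_x\omega_y+O(n^{-1}).\label{qv}
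\end{align}
\end{lemma}

\begin{proof}
Write $v=P_{\tau,t}\varphi$ and $v_z=v(z/n)$. We have
\[
L_n\sum_zv_z\eta_z=\sum_e(v_y-v_x)\big\{n^2(\eta_x-\eta_y)+nF_e\chi(\eta_x,\eta_y)\big\}.
\]
Expand the braces in the variables $\be$ by \eqref{chi}; the constant term is $J_e$. A summation by parts gives
\[
n^{d/2}(\partial_\tau+L_n)Y_\tau=\sum_z\rho_zv_z+\sum_z\be_z\big(\partial_\tau v_z+\Lambda v_z\big)-2\sum_enF_e(v_y-v_x)\be_x\be_y ,
\]
where
\[
\Lambda v_z=\sum_{b\in\mc B}\Big\{n^2(v_{z+b}+v_{z-b}-2v_z)+n\big(\Theta_b(\tfrac1n)-\Theta_b(-\tfrac1n)\big)\Big\}
\]
and $\Theta_b(h)=F_b(\zeta+hb/2)\big(1-2u(\zeta+hb)\big)\big(v(\zeta+hb)-v(\zeta)\big)$. By \eqref{taylor}, $\Lambda v_z=\bb L_\tau v(\zeta)+O(n^{-2})$, and $(\partial_\tau+\bb L_\tau)v=0$. So, by Lemma \ref{lB1}, the first two sums are $O(n^{d-2})$. The coefficients $nF_e(v_y-v_x)$ of the third are bounded, and \eqref{drift} follows.

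Next, $\nabla_eY_\tau=n^{-d/2}(\eta_x-\eta_y)(v_y-v_x)$, and $c_e=n^2+O(n)$ when $\eta_x\ne\eta_y$. Therefore
\[
\sum_ec_e(\nabla_eY_\tau)^2=\frac1{n^d}\sum_en^2(v_y-v_x)^2\chi(\eta_x,\eta_y)+O(n^{-1}).
\]
Insert \eqref{chi} once more. The constant term is a Riemann sum, equal to $\gamma_\tau+O(n^{-1})$. The other terms have bounded coefficients and give the two sums in \eqref{qv}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} T.~Brox and H.~Rost, Equilibrium fluctuations of stochastic particle systems: the role of conserved quantities, \emph{Ann. Probab.} 12 (1984), 742--759.

\bibitem{CY} C.-C.~Chang and H.-T.~Yau, Fluctuations of one-dimensional Ginzburg--Landau models in nonequilibrium, \emph{Comm. Math. Phys.} 145 (1992), 209--234.

\bibitem{DPS} A.~De Masi, E.~Presutti and E.~Scacciatelli, The weakly asymmetric simple exclusion process, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 25 (1989), 1--38.

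\bibitem{DG} P.~Dittrich and J.~G\"artner, A central limit theorem for the weakly asymmetric simple exclusion process, \emph{Math. Nachr.} 151 (1991), 75--93.

\bibitem{Fol} H.~F\"ollmer, An entropy approach to the time reversal of diffusion processes, in \emph{Stochastic Differential Systems}, Lect. Notes Control Inf. Sci. 69, Springer, 1985, 156--163.

\bibitem{GK} B.~Gess and V.~Konarovskyi, A quantitative central limit theorem for the simple symmetric exclusion process, arXiv:2408.01238.

\bibitem{GJMM} P.~Gon\c{c}alves, M.~Jara, R.~Marinho and O.~Menezes, CLT for NESS of a reaction-diffusion model, arXiv:2211.04835.

\bibitem{GPV} M.~Z.~Guo, G.~C.~Papanicolaou and S.~R.~S.~Varadhan, Nonlinear diffusion limit for a system with nearest neighbor interactions, \emph{Comm. Math. Phys.} 118 (1988), 31--59.

\bibitem{HS} R.~Holley and D.~Stroock, Generalized Ornstein--Uhlenbeck processes and infinite particle branching Brownian motions, \emph{Publ. Res. Inst. Math. Sci.} 14 (1978), 741--788.

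\bibitem{JM} M.~Jara and O.~Menezes, Non-equilibrium fluctuations of interacting particle systems, arXiv:1810.09526.

\bibitem{JM2} M.~Jara and O.~Menezes, Non-equilibrium fluctuations for a reaction-diffusion model via relative entropy, \emph{Markov Process. Related Fields} 26 (2020), 95--124.

\bibitem{KL} C.~Kipnis and C.~Landim, \emph{Scaling Limits of Interacting Particle Systems}, Springer, 1999.

\bibitem{LSU} O.~A.~Lady\v{z}enskaja, V.~A.~Solonnikov and N.~N.~Ural'ceva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LS} C.~Landim and S.~Sethuraman, Non-equilibrium fluctuations of gradient exclusion processes in dimension $d\le3$, arXiv:2609.37897.

\bibitem{LP} D.~A.~Levin and Y.~Peres, P\'olya's theorem on random walks via P\'olya's urn, \emph{Amer. Math. Monthly} 117 (2010), 220--231.

\bibitem{Mar} K.~Marton, Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration, \emph{Ann. Probab.} 24 (1996), 857--866.

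\bibitem{WZ} Z.~Wang and X.~Zhao, Uniform partition-function estimates for Coulomb modulated energy at all positive temperatures, arXiv:2609.00867.

\bibitem{Yau} H.-T.~Yau, Relative entropy and hydrodynamics of Ginzburg--Landau models, \emph{Lett. Math. Phys.} 22 (1991), 63--80.

\end{thebibliography}

\end{document}
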